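\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\bd{\mathbf{d}}
\newcommand\eps{\varepsilon}
\newcommand\LT{\mathbf{L}^{\mathrm{T}}}
\newcommand\junior{\widetilde{\mathrm{H}}_{\mathrm{CR}}^{<2}}
\DeclareMathOperator{\cone}{cone}
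\DeclareMathOperator{\trop}{trop}

\title[Quantum periods and rational curves]{On quantum periods and rational curves in del Pezzo surfaces with $\frac13(1,1)$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mirror Symmetry predicts that the regularised quantum period of an orbifold del~Pezzo surface with a toric degeneration is the classical period of a maximally mutable Laurent polynomial. Assuming two conjectures in Gromov--Witten theory, Oneto and Petracci established a weak form of this prediction for 25 of the 26 families with $\frac13(1,1)$ points, by a separate computation for each family.

We give a single argument for all these surfaces, which uses no mirror theorem, no classification and no computer. The quantum period counts solutions of a system of polynomial equations, and this system decouples in a limit. The argument is unconditional, and it proves the whole prediction for all 26 families.
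\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P$ be a Fano polygon and let $X$ be a generic $\QQ$-Gorenstein deformation of the toric surface $X_P$. Conjecture~B of \cite{ACC} identifies two families of power series: the regularised quantum periods of $X$, and the classical periods of the maximally mutable Laurent polynomials on $P$. Suppose that the singularities of $X$ are of type $\frac13(1,1)$ and that $X$ is not the surface $X_{5,5/3}$. Oneto and Petracci \cite[Theorem~2.2]{OP} showed that the two families then agree along a non-empty affine subspace, provided that orbifold versions of Quantum Lefschetz and of the Abelian/non-Abelian Correspondence hold.

Their proof starts from the classifications of the surfaces \cite{CH} and of the polygons \cite{KNP}. For each of 25 families it takes a GIT model, finds an I-function and its mirror map with the help of a computer, and compares the outcome with a Laurent polynomial. Later work follows the same route with stronger mirror theorems. Wang \cite{Wang} removed the convexity hypothesis for toric complete intersections, Sultani and Webb \cite{SW} computed the quantum period of $X_{1,7/3}$, and Gomez Saltachin \cite{GS} proved Conjecture~B for $X_{1,1/3}$.

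Here we work directly with an arbitrary $P$ and obtain Conjecture~B for all these surfaces at once (Theorem~\ref{thm:main}). The coefficient of $t^\delta$ in the regularised quantum period counts maps $\PP^1\to X$ that meet an anticanonical curve at $\delta$ prescribed points. In a torus chart such a map is a product of linear factors, whose roots satisfy explicit equations. As $X$ degenerates to $X_P$, the roots gather in $\delta$ groups, one at each prescribed point, and different groups cease to interact. The count is therefore the constant term of $f^\delta$, where $f$ counts the solutions for one group. Finally, $f$ is mutable because $z^h-c$ has $\binom hl$ monic divisors of degree $l$.

Besides standard facts on surfaces, stable maps and non-archimedean analytic spaces, we use only the unobstructedness of $\QQ$-Gorenstein deformations and the existence of the morphism that contracts the tails of a stable map. No result of \cite{OP} is used. On the other hand, we do not recover its closed hypergeometric formulae.

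Several of the ideas come from elsewhere. The closest work is that of Mandel \cite{Man}, who expresses quantum periods as naive counts of curves when there are no twisted insertions and the boundary avoids the orbifold points; see also \cite{Ton,Joh}. Our local counts are modelled on the theta functions of \cite{GHK}, and summing them to obtain $f$ follows \cite{CPS}. Proposition~\ref{prop:product} is an elementary substitute for the Frobenius structure theorem of Keel and Yu \cite{KY}, who count non-archimedean discs, and it resembles the factorisation of based maps in \cite{FM}. Toric models, their affine structures and broken lines come from \cite{GPS,GHK}; for their relation to Fano polygons see \cite{Pri,Cor}. Lemmas~\ref{lem:mutable} and~\ref{lem:unique} are essentially known \cite{CMG,CKPT}, and we include their short proofs.

\subsection*{Highlights}
\begin{itemize}
\item Proposition~\ref{prop:count} interprets a twisted insertion as a transverse intersection with a $(-3)$-curve, with no correction terms.
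\item The identity \eqref{eq:reciprocity}, which comes from the antisymmetry of the determinant, drives both the decoupling and the mutability.
\end{itemize}

\subsection*{Plan of the paper}
Section~\ref{sec:background} fixes notation and states the theorem. Section~\ref{sec:period} turns the quantum period into a count of maps. Section~\ref{sec:models} builds a surface from $P$, and Section~\ref{sec:equations} counts the maps to it. Section~\ref{sec:degeneration} degenerates this surface to $X_P$ and finds the Newton polygon of $f$. The proof is completed in Section~\ref{sec:results}.

\subsection*{Conventions}
We put $N=\ZZ^2$, with determinant $\wedge$ and dual lattice $M$. The torus $\TT$ has characters $\chi^m$, $m\in M$. For a scalar $A$ and $q\in N$, the point $A^q\in\TT$ is given by $\chi^m=A^{\langle m,q\rangle}$. Monomials of $\QQ[N]$ are written $\xi^q$. A point is \emph{generic} if it lies in no proper subvariety defined over the countable field over which the previous data are defined. The number of solutions of an algebraic problem with generic parameters does not depend on the algebraically closed field of characteristic zero in which we work.

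\section{Background}\label{sec:background}

\subsection{The regularised quantum period}
Let $X$ be a complex del~Pezzo surface whose singularities are $k$ points of type $\frac13(1,1)$, and let $\cX$ be the associated orbifold. As in the list of families in \cite{OP}, we take $k\ge1$; smooth surfaces are treated in \cite{ACC}. The space $\junior(\cX)\simeq\QQ^k$ is spanned by the units $\mathbf 1_1,\dots,\mathbf 1_k$ of the sectors of age $2/3$. The \emph{regularised quantum period} at $x=\sum x_i\mathbf 1_i$ is
\[
\widehat G_X(x;t)=1+\sum_{\delta\ge2}\delta!\,t^\delta\sum \frac{x_{i_1}\cdots x_{i_n}}{n!}
\bigl\langle \mathbf 1_{i_1},\dots,\mathbf 1_{i_n},[\mathrm{pt}]\psi^{\delta-2}\bigr\rangle_{0,n+1,\beta},
\]
where the inner sum is over all $n,i_1,\dots,i_n,\beta$ with $-K_X\cdot\beta+n/3=\delta$. The brackets are virtual integrals over the stack of twisted stable maps \cite{AGV}.

\subsection{Fano polygons and Mirror Symmetry}\label{sec:polygons}
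A \emph{Fano polygon} $P\subset N_\RR$ is a convex polygon with primitive vertices and with the origin in its interior. Its face fan defines $X_P$. Label the vertices anticlockwise by $\rho_j$, $j\in\ZZ$, with period $\ell$. The edge $E_j=[\rho_{j-1},\rho_j]$ has primitive direction $v_j$, outer normal $u_j=(\,\cdot\,)\wedge v_j\in M$ and height $r_j=u_j(\rho_j)>0$. Let $n_j$ be the integer part of the lattice length of $E_j$ divided by $r_j$, and put
\[
T_j(q)=q-n_ju_j(q)v_j,\qquad R_j=\cone\langle\rho_{j-1},T_j\rho_j\rangle .
\]

The miniversal $\QQ$-Gorenstein deformation space of $X_P$ is smooth, and it maps smoothly to the product of those of the singular points \cite[Lemma~6]{ACC}. Hence the fibres with only rigid singularities form a connected family of orbifolds, and they share one quantum period. These are the \emph{generic deformations}. Their singularities are given by the two-dimensional cones $R_j$ \cite{ACC}.

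We assume throughout that these singularities are $k\ge1$ points of type $\frac13(1,1)$. This means that for $k$ of the edges we have $r_j=3$, $T_j\rho_j=\rho_{j-1}+v_j$ and $\frac13(\rho_{j-1}+T_j\rho_j)\in N$, while the other $R_j$ are rays. We call these $k$ lattice points $b_1,\dots,b_k$. They are the only non-zero lattice points of the cones $R_j$ in the interior of $P$.

If $n_j\ge1$, the \emph{mutation} at $E_j$ is the substitution
\[
\xi^q\mapsto\xi^q(1+\xi^{v_j})^{-u_j(q)}.
\]
It acts on the polygon by removing $h$ units of length from the slice $u_j=h$, for every $h$; for $h<0$ this adds length. (Using $-v_j$ instead changes the result by an automorphism of $N$.) A Laurent polynomial $f\in\QQ[N]$ with Newton polygon $P$ and no constant term is \emph{maximally mutable} if it remains Laurent along every sequence of mutations of $P$. It belongs to $\LT(P)$ if, in addition, its restriction to $E_j$ is $\xi^{\rho_{j-1}}(1+\xi^{v_j})^{n_jr_j}$ when $R_j$ is a ray, and $\xi^{\rho_{j-1}}(1+\xi^{v_j})^{n_jr_j+1}$ otherwise. The \emph{classical period} $\pi_f(t)$ is the series whose $\delta$th coefficient is the constant term of $f^\delta$.

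\begin{theorem}\label{thm:main}
Let $P$ be a Fano polygon and let $X$ be a generic $\QQ$-Gorenstein deformation of $X_P$. Suppose that the singularities of $X$ are $k\geq1$ points of type $\frac13(1,1)$. Then there is an affine-linear isomorphism $\Phi\colon\LT(P)\to\junior(\cX)$ such that
\[
\widehat G_X(\Phi(f);t)=\pi_f(t)\qquad\text{for all }f\in\LT(P).
\]
\end{theorem}

In particular \cite[Theorem~2.2]{OP} holds unconditionally, for $X_{5,5/3}$ too, and the subspace in its statement may be taken to be all of $\LT(P)$.

\section{The quantum period}\label{sec:period}

In this section we work in the following setting.
\begin{itemize}
\item[($\dagger$)] $Y$ is a smooth projective surface with an anticanonical cycle of smooth rational curves $\partial Y=D_1+F_1+\dots+D_k+F_k$, where $F_i^2=-3$. The morphism $\pi\colon Y\to X$ contracts the $F_i$, and $D=\pi_*\partial Y$ is ample.
\end{itemize}
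Thus $D\sim-K_X$, the divisor $3D$ is Cartier, and $\pi^*D=\sum D_i+\frac23\sum F_i$. Put $U=Y\smallsetminus\partial Y=X\smallsetminus D$.

\begin{lemma}\label{lem:free}
Let $Z\subset\AA^1$ be finite and let $y\in U$ be generic. If $\phi\colon\PP^1\to Y$ satisfies $\phi(\infty)=y$ and $\phi^{-1}(\partial Y)\subseteq Z$, then $\phi^*T_Y(-\log\partial Y)$ is trivial. Hence $\phi$ has no first-order deformation fixing $\phi(\infty)$ and the divisors $\phi^*D_i$, $\phi^*F_i$. Moreover, no non-constant map $\AA^1\to U$ passes through $y$.
\end{lemma}

\begin{proof}
The maps with given $\phi^*D_i$ and $\phi^*F_i$ form countably many varieties, whose tangent vectors are sections of $\phi^*T_Y(-\log\partial Y)$. By generic smoothness of the evaluation map, these sections span the fibre at $\infty$. The bundle has degree zero, so it is trivial. A non-constant map $\AA^1\to U$ could be deformed by rescaling $\AA^1$ about a preimage of $y$.
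\end{proof}

\begin{proposition}\label{prop:count}
Let $(y,z_1,\dots,z_\delta)\in U\times\AA^\delta$ be generic. The coefficient of $t^\delta$ in $\widehat G_X(x;t)$ is $\sum_\phi\prod_i x_i^{\deg\phi^*F_i}$, where the sum is over the maps $\phi\colon\PP^1\to Y$ with
\begin{equation}\label{eq:maps}
\phi(\infty)=y,\qquad \phi^*\partial Y=z_1+\dots+z_\delta .
\end{equation}
\end{proposition}

\begin{proof}
For $\delta=0$ there is only the constant map, and for $\delta=1$ there is none by Lemma~\ref{lem:free}. Let $\delta\ge2$. Fix $n$, the sectors and the class $\beta$, and let $\cM$ be the stack of twisted stable maps $\phi$ that send the last marking $\infty$ to $y$. Its virtual dimension is $\delta-2$. For such a map, let $C_0\simeq\PP^1$ be the coarse curve of the component containing $\infty$. Call the trees attached to this component \emph{tails}.

\emph{Step 1: a divisor on $C_0$.}
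Let $\Sigma$ be the sum of the $n$ twisted markings, each of degree $1/3$. The line bundle $\cN=\phi^*\cO_\cX(D)\otimes\cO(\Sigma)$ has degree $\delta$, and its tautological section does not vanish at $\infty$. The \emph{weight} of a tail is the degree of $\cN$ on it; this is positive by stability. Let $\Delta$ be the divisor of the section on $C_0$, plus the weight of each tail placed at its point of attachment.

The bundle $\cN$ has age $\frac23+\frac13\equiv0$ at the markings, and opposite ages on the two branches of a node. Its degree on a subcurve is congruent modulo $\ZZ$ to the sum of the ages \cite[Theorem~7.2.1]{AGV}. So $\Delta$ is an effective \emph{integral} divisor of degree $\delta$ on $C_0\smallsetminus\infty$.

The support of $\Delta$ has at least two points. Otherwise $C_0$ would have at most two special points, so it would not be contracted, and it would give a non-constant map $\AA^1\to U$ through $y$. The same argument, with a node in the role of $\infty$, shows that a tail attached over a generic point of $U$ has weight at least $2$.

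\emph{Step 2: the class $\psi$.}
Up to scale, there is one coordinate $z$ on $C_0\smallsetminus\infty$ in which $\Delta$ has an equation $z^\delta+a_2z^{\delta-2}+\dots+a_\delta$. Thus $a_j$ is a section of $\cL^{\otimes j}$, where $\cL$ is the cotangent line at $\infty$.

These sections are regular on $\cM$. Indeed, contracting the tails of a map to projective space, and recording their degrees as common zeros of its homogeneous coordinates, is a morphism (Givental's Main Lemma; see \cite[Lemma~2.6]{LLY}). We apply this to an embedding of $X$ in which a multiple of $D$ is a hyperplane section.

By Step~1 the $a_j$ have no common zero. They define a morphism $\kappa$ from $\cM$ to the weighted projective stack $\PP(2,\dots,\delta)$, and $\kappa^*\cO(1)=\cL$.

\emph{Step 3: the generic fibre of $\kappa$.}
Suppose that $\Delta=z_1+\dots+z_\delta$, and lift $\phi|_{C_0}$ to $Y$. We claim that $\phi(z_a)\notin U$. Otherwise, by Lemma~\ref{lem:free}, the map $\phi|_{C_0}$ is algebraic over the field generated by $y$ and the other points $z_b$. Then $\phi(z_a)$ specialises to $y$, so it is a generic point of $U$. A tail of weight $1$ is attached there, contradicting Step~1.

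Since $\pi^*D=\sum D_i+\frac23\sum F_i$ has local degree at most $1$ at $z_a$, the lift meets $\partial Y$ there transversally, at a smooth point. If this point is on some $D_i$, then $z_a$ carries no marking and no tail. If it is on some $F_i$, then $z_a$ carries either a marking or a tail of weight $1/3$.

By stability, such a tail would be irreducible and unmarked, of $D$-degree $1/3$. It passes through a singular point, so its degree would be at least $2/3$ unless it lay in $D$. Hence it would map birationally onto some $\pi(D_i)$. But $D_i$ meets $F_1+\dots+F_k$ transversally at two points, and a map to $\cX$ needs a stacky point at each. The tail has only one, so there are no tails.

Conversely, a map \eqref{eq:maps} lifts uniquely to $\cX$ after taking cube roots at the preimages of the $F_i$. So the generic fibres of $\kappa$, for all choices of $n$, sectors and $\beta$, consist of the maps \eqref{eq:maps} together with an ordering of these $n$ preimages.

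\emph{Step 4: multiplicities.}
For these maps, $\phi^*T_\cX$ contains the trivial bundle $\phi^*T_Y(-\log\partial Y)=\phi^*T_\cX(-\log D)$ as a subsheaf of full rank. So $H^1(\phi^*T_\cX(-\infty))=0$, and $\cM$ is smooth of the expected dimension there. By generic smoothness, the virtual degree of $\kappa$ is the number of points in its generic fibre. Finally $\int_{\PP(2,\dots,\delta)}c_1(\cO(1))^{\delta-2}=1/\delta!$, and the orderings cancel the factor $1/n!$.
\end{proof}

\section{Toric models}\label{sec:models}

We now construct from $P$ a surface that satisfies ($\dagger$) and contains $\TT$.

\subsection{Two subdivisions of a cone}
For $j\in\ZZ$ put
\[
C_j=\cone\langle\rho_{j-1},v_j\rangle,\qquad S_j=\cone\langle\rho_j,v_j\rangle,\qquad \sigma_j=\cone\langle v_{j-1},v_j\rangle .
\]
The strictly convex cone $C_j$ is subdivided in two ways:
\[
C_j=S_{j-1}\cup\sigma_j=R_j\cup T_jS_j .
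\]
Glue $S_j\subset C_{j+1}$ to $T_jS_j\subseteq C_j$ by $T_j$, for all $j$. The result $B$ is a cone over an interval, with transition maps in $\mathrm{SL}(N)$ and with an automorphism $j\mapsto j+\ell$.

\begin{lemma}\label{lem:tiling}
The cones $\sigma_j$ subdivide $B$, and so do the cones $R_j$.
\end{lemma}

\begin{proof}
Order the rays of $B$ anticlockwise. Let $\hat\rho_j$ and $\hat v_j$ be the rays through $\rho_j\in C_{j+1}$ and $v_j\in C_j$. Then $\hat\rho_j<\hat v_j$ and
\[
C_j=[\hat\rho_{j-1},\hat v_j],\qquad R_j=[\hat\rho_{j-1},\hat\rho_j],\qquad\sigma_j=[\hat v_{j-1},\hat v_j].
\]
By periodicity it suffices to find one $j$ with $\hat v_j\le\hat\rho_0$. If there is none, the point $\rho_0\in C_1$ belongs to every $C_j$ with $j\le0$, where it is represented by $T_j\cdots T_0\rho_0$.

All these vectors lie in $P$. Indeed, if $q=a\rho_j+bv_j\in S_j\cap P$, then $0\le a\le1$, and $T_jq$ lies between $aT_j\rho_j$ and $q$. Since $P\cap N$ is finite, two of the vectors with indices congruent modulo $\ell$ coincide. Then $\hat\rho_0=\hat\rho_{l\ell}$ for some $l>0$, which is impossible because some $R_j$ is two-dimensional.
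\end{proof}

Let $\Psi\colon B\to N_\RR$ be the map that is the inclusion on each $\sigma_j$. It identifies the quotient of $B$ by $j\mapsto j+\ell$ with $N_\RR$. To compute it on $q\in C_j$, one applies $T_{j-1},T_{j-2},\dots$ for as long as $u_{j-1},u_{j-2},\dots$ is positive on the current vector. If $b_i\in R_j$, we regard $\rho_{j-1}$ and $b_i$ as points of $C_j$ and put
\[
p_i=\Psi(\rho_{j-1}),\qquad p_i'=\Psi(b_i).
\]
Since the remaining $R_j$ are rays, $\Psi$ sends every vertex $\rho_{j-1}\in C_j$ to one of the $p_i$.

\begin{example}
For $\PP(1,1,3)$, take $\rho_0=(1,-1)$, $\rho_1=(-1,2)$, $\rho_2=(-2,1)$. Then $n_0=n_1=1$, $n_2=0$ and $b_1=(-1,1)$. The recipe gives $\rho_1\mapsto\rho_0\mapsto\rho_{-1}$, so $p_1=(-2,1)$, while $p_1'=b_1$.
\end{example}

\subsection{The surfaces $X_c$}
Let $I$ be a set of \emph{types}, with $n_j$ types for each of the $\ell$ edges $E_j$. For $\alpha\in I$ we write $v_\alpha,u_\alpha,r_\alpha$ for the data of its edge. Choose a smooth complete toric surface $\overline Y\supset\TT$ whose rays include all $v_j$, $p_i$ and $p_i'$. Given generic scalars $c=(c_\alpha)$, let $\widetilde Y$ be the blow-up of $\overline Y$ at the points $\chi^{u_\alpha}=c_\alpha$ of the divisors with rays $v_\alpha$. Let $\cE_\alpha$ be the exceptional curves. The strict transform of the toric boundary is an anticanonical cycle, whose complement we call $U_c$.

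\begin{proposition}\label{prop:model}
The components of this cycle, other than those with rays $p_i$ and $p_i'$, can be blown down. The resulting surface $Y_c$ satisfies \textup{($\dagger$)}, with $D_i$ and $F_i$ corresponding to $p_i$ and $p_i'$. Its contraction $X_c$ has the same degree as $X_P$.
\end{proposition}

\begin{proof}
If $e_-,e,e_+$ generate consecutive rays, then $e_-+e_+=-ae$, where $a$ is the self-intersection of the divisor of $e$ in $\overline Y$. For $e=v_j$, the blow-ups lower $a$ by $n_j$. In the chart $C_{j+1}$ of $B$, the vector $e_-$ becomes $T_j^{-1}e_-=e_-+n_jv_j$. So the intersection numbers of the boundary curves of $\widetilde Y$ are given by the usual toric formulae, applied in $B$. In particular, the curves with rays interior to $R_j$ form a chain with the self-intersections of a toric resolution of $\frac13(1,1)$. This chain blows down to one $(-3)$-curve, with ray $b_i$. By Lemma~\ref{lem:tiling} we obtain a cycle as in ($\dagger$).

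The divisor $\pi^*D$ corresponds to the function on $B$ equal to $u_j/r_j$ on $R_j$, and its degree on $D_i$ is the bend of this function along the ray of $D_i$. Now
\[
u_{j+1}/r_{j+1}-u_j/r_j=\kappa_j\,\rho_j\wedge(\,\cdot\,),
\]
where $\kappa_j>0$ is the anticanonical degree of the toric curve of $X_P$ with ray $\rho_j$. Since $T_j$ preserves $u_j$ and $\wedge$, the bend along a ray is the sum of the $\kappa_j$ for which $\hat\rho_j$ is that ray. Hence $\pi^*D\cdot D_i>0$ and $D^2=\sum_{j=1}^\ell\kappa_j=K_{X_P}^2$.

By Nakai's criterion, it remains to exclude a complete curve in $U_c$. Its equation in $\TT$ would have edge polynomials that are, up to monomials, products of factors $(\chi^{u_\alpha}-c_\alpha)^{d_\alpha}$. Comparing vertex coefficients around its Newton polygon gives a non-trivial relation $\prod(-c_\alpha)^{d_\alpha}=1$. This fails for generic $c$.
\end{proof}

\section{Equations for rational curves}\label{sec:equations}

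\subsection{The global and local problems}
We work over the complete algebraically closed field $K=\CC(\!(s^\RR)\!)$ with valuation $\nu$. We always assume that $\eps_\alpha:=\nu(c_\alpha)>0$.

Fix distinct \emph{sources} $z_a\in\CC$ with \emph{charges} $e_a\in N\smallsetminus0$. A \emph{configuration} of degree $\bd=(d_\alpha)$ is a tuple of pairwise coprime monic polynomials $A_\alpha(z)$ of degrees $d_\alpha$, none of which vanishes at a source. A root of $A_\alpha$ has type $\alpha$ and charge $v_\alpha$. The configuration defines a rational map to $\TT$,
\[
\phi(z)=\prod_a(z-z_a)^{e_a}\prod_\alpha A_\alpha(z)^{v_\alpha},
\]
of \emph{total charge} $q=\sum e_a+\sum d_\alpha v_\alpha$. Note that $\chi^{u_\alpha}(\phi)$ does not involve $A_\alpha$. A \emph{solution} is a configuration with
\begin{equation}\label{eq:system}
\chi^{u_\alpha}(\phi)\equiv c_\alpha \pmod{A_\alpha}\qquad\text{for all }\alpha .
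\end{equation}
These are $\sum d_\alpha$ equations in as many unknowns, and we count solutions with multiplicity.

Take $m\in M$ with $\langle m,v_\alpha\rangle=1$. The open set $\TT\cup(\cE_\alpha\cap U_c)$ has coordinate ring $K[\chi^{\pm u_\alpha},\chi^m,(\chi^{u_\alpha}-c_\alpha)/\chi^m]$, and $\cE_\alpha$ is given by $\chi^m=0$. So \eqref{eq:system} says exactly that $\phi$ is a morphism $\AA^1\smallsetminus\{z_a\}\to U_c$, and then $A_\alpha$ is the equation of $\phi^*\cE_\alpha$.

We consider two cases.
\begin{itemize}
\item In the \emph{global} problem $q=0$, so that $\phi(\infty)=1\in\TT$.
\item In the \emph{local} problem there is one source, at $0$, and every root $w$ has $\nu(w)>0$.
\end{itemize}

\begin{example}
Suppose that there is one type, and that the source has charge $e$ with $h=u_\alpha(e)>0$. The local equation says that $A_\alpha$ divides $z^h-c_\alpha$. It has $\binom h{d_\alpha}$ solutions.
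\end{example}

\subsection{The position of the roots}
A \emph{tropical solution} is a configuration that satisfies the valuation of \eqref{eq:system} at each root $w$, that is,
\begin{equation}\label{eq:tropical}
\sum_{w'}\nu(w-w')\,e_{w'}\wedge e_w=\eps_w .
\end{equation}
Here $w'$ runs over the sources and the roots of other types, $e_w$ is the charge of $w$, and $\eps_w=\eps_\alpha$ if $w$ has type $\alpha$. Roots are always taken with multiplicity. For a closed disc $\DD=\{\nu(z-z_0)\ge\lambda\}$, of \emph{depth} $\lambda$, put
\[
\trop\DD=\sum_w\min\{\lambda,\nu(w-z_0)\}\,e_w\in N_\RR,
\]
where the sum is over all roots and sources. The \emph{classes} of $\DD$ are its open subdiscs of the same radius.

Let $S$ be the set of roots and sources in $\DD$, or in one class of $\DD$. Write $e_S$ and $\eps_S$ for the sums over $S$. If $S$ contains no source, then
\begin{equation}\label{eq:reciprocity}
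\trop\DD\wedge e_S=\eps_S .
\end{equation}
To see this, add the equations \eqref{eq:tropical} for $w\in S$. The terms with $w'\in S$ cancel in pairs, and for $w'\notin S$ we have $\nu(w-w')=\min\{\lambda,\nu(w'-z_0)\}$. This is a tropical form of Weil reciprocity. In the local problem, set $\eps_0=-\sum_{w\ne0}\eps_w$ for the source. Then \eqref{eq:reciprocity} also holds when $0\in S$, as one sees by adding the equations for $w\notin S$.

\begin{lemma}\label{lem:gather}
\begin{enumerate}
\item[(i)] Each root of a global solution lies in the open unit disc around some source.
\item[(ii)] If a solution has one source, at $0$, and all its roots have $\nu(w)\ge0$, then all its roots have $\nu(w)>0$.
\item[(iii)] A global or local solution never sends a source to one of the blown-up points of $\overline Y$.
\item[(iv)] A local tropical solution has total charge $q\ne0$.
\end{enumerate}
\end{lemma}

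\begin{proof}
For (i)--(iii), let $\DD$ be the smallest closed disc containing the unit disc and all the roots. Then $\trop\DD=0$. By \eqref{eq:reciprocity}, each class of $\DD$ that contains a root also contains a source. By minimality $\DD$ is the unit disc, and (i) and (ii) follow. If (iii) failed at $z_a$, then $e_a=lv_\alpha$ with $l>0$, and $\chi^{u_\alpha}(\phi)(z_a)=c_\alpha$. We could then regard $z_a$ as $l$ further roots of a tropical solution, leaving its class with no source.

For (iv) we may assume that there are roots. The smallest closed disc containing $0$ and all the roots has a non-empty class $S$ with no source. If $\lambda$ is its depth, then $\lambda q\wedge e_S=\eps_S>0$.
\end{proof}

By (iii), the maps \eqref{eq:maps} to $Y_c$ with $y=1$ are exactly the global solutions in which every $e_a$ is one of the $p_i,p_i'$. The choice $y=1$ is harmless, since translating by $\TT$ only replaces $c$ by another generic tuple. For generic $c$ and $z_a$, these solutions have multiplicity one by Lemma~\ref{lem:free}.

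\begin{lemma}\label{lem:compact}
Fix $\bd$ and the charge of the source, and suppose that the $\eps_\alpha$ are linearly independent over $\QQ$. Regard the source as having a type of its own. There is $C>0$ such that, in every local tropical solution, $\nu(w)\ge1/C$ for all roots $w$, and $\nu(w-w')\le C$ for all $w,w'$ of different types.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $(e_S,\eps_S)$, so the equation $\lambda q\wedge e_S=\eps_S$ above gives the first bound. Also $e_S\ne0$ for every non-empty $S$ as in \eqref{eq:reciprocity}, because either $\eps_S\ne0$ or $e_S=q$.

Consider a disc $\DD$ with at least two non-empty classes. If two of their charges are not parallel, then \eqref{eq:reciprocity} confines $\trop\DD$ to a fixed finite set $\Gamma\subset N_\RR$.

Suppose instead that they are all parallel. For two classes we have $e_{S'}=\mu e_S$ with $\mu\in\QQ$, and hence $\eps_{S'}=\mu\eps_S$. The $\QQ$-linear map $\eps_\alpha\mapsto v_\alpha$ sends $\eps_S$ to $e_S$ if $0\notin S$, and to $e_S-q$ if $0\in S$. Since $q\ne0$, no class contains the source. So $\mu>0$ and, by independence, all the classes contain the same types.

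The smallest disc containing $w$ and $w'$ contains a disc $\DD^*$ that is minimal among those containing two types. By what we have just shown, $\trop\DD^*\in\Gamma$. Shrink the unit disc to $\DD^*$, using the depth as time. The point $\trop\DD$ starts at $0$ and moves with non-zero integral velocity, namely the charge of $\DD$. It changes direction a bounded number of times, and only at points of $\Gamma$. So the depth of $\DD^*$ is bounded.
\end{proof}

\subsection{Conservation of number}
We use two standard principles, in the language of Berkovich spaces \cite[Chapter~3]{Ber}; compare \cite[\S9]{Rab}. The lemmas above apply to all points of these spaces, since their proofs work over any valued extension of $K$.

\smallskip
\noindent(N1) \emph{Let $c$, or some of its coordinates, vary in a punctured open polydisc. Take an open and closed part of the total space of solutions on which the roots are bounded. Then the number of solutions in this part is finite, and is the same for all generic $c$.}

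Indeed, each fibre is a union of connected components of an affine variety and has bounded coordinates, so it is finite. The isolated solutions form a finite flat scheme over the complement of a hypersurface, and removing a hypersurface leaves the polydisc connected.

\smallskip
\noindent(N2) \emph{Let $\Omega$ be an open set of configurations whose tropical solutions lie in a compact subset of $\Omega$. In \eqref{eq:system}, replace each $G=\chi^{u_\alpha}(\phi)$ near the roots of $A_\alpha$ by a function $G'$, analytic in $z$ and in the configuration, with $\nu(G'/G-1)>0$. Then the number of solutions in $\Omega$ does not change.}

This is Rouch\'e's theorem. The solutions for $G+\eta(G'-G)$ with $\nu(\eta)\ge0$ are tropical solutions. So they form a space that is proper over the $\eta$-disc. It lies in an affine space, so it is finite over the disc, and it is flat because it is a complete intersection.

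\smallskip
By (N1) and Lemma~\ref{lem:gather}(ii), the number $\#(e,\bd)$ of local solutions with source of charge $e$ and degree $\bd$ does not depend on the generic $c$.

\begin{proposition}\label{prop:product}
Let $c$ be generic, and choose degrees $\bd_a$ such that the charges $q_a=e_a+\sum_\alpha d_{a,\alpha}v_\alpha$ add up to zero. The number of global solutions with $d_{a,\alpha}$ roots of type $\alpha$ in the open unit disc around $z_a$ is $\prod_a\#(e_a,\bd_a)$.
\end{proposition}

\begin{proof}
By (N1) and Lemma~\ref{lem:gather}(i), we may assume that the $\eps_\alpha$ are linearly independent over $\QQ$. Write $\phi=\prod\phi_a$, where $\phi_a$ collects the factors belonging to the $a$th disc. On that disc, $\phi$ agrees to leading order with $\tau_a\phi_a$, where $\tau_a=\prod_{b\ne a}(z_a-z_b)^{q_b}\in\TT(\CC)$. By Lemma~\ref{lem:compact} and (N2), we may replace $\phi$ by $\tau_a\phi_a$ there. The system becomes a product of local systems, with generic parameters $c_\alpha/\chi^{u_\alpha}(\tau_a)$.
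\end{proof}

\begin{proposition}\label{prop:binomial}
Fix $e$, a type $\alpha$, and the degrees $d_\beta$ for $\beta\ne\alpha$. Suppose that $h=u_\alpha(q)$, which does not depend on $d_\alpha$, is positive. Then $\sum_{d_\alpha}\#(e,\bd)\,t^{d_\alpha}$ is a polynomial divisible by $(1+t)^h$.
\end{proposition}

\begin{proof}
The function $\chi^{u_\alpha}(\phi)$ is non-constant, and its degree is bounded independently of $d_\alpha$. So there are solutions for only finitely many $d_\alpha$, and we may keep $d_\alpha$ bounded. Take $\eps_\alpha=h\lambda$ with $\lambda>0$ small, and $\eps_\beta>1$ for $\beta\neq\alpha$.

We claim that, in a local tropical solution, a root $w$ with $\nu(w)\le3\lambda$ has type $\alpha$ and $\nu(w)=\lambda$. Let $\DD$ be the closed disc of depth $\nu(w)$ around $0$, and let $S$ be the class of $w$. Then $\eps_S=\trop\DD\wedge e_S=O(\lambda)$ is less than $1$, so $S$ contains only roots of type $\alpha$. The same holds for the roots outside $\DD$, so $u_\alpha(\trop\DD)=h\nu(w)$. Now \eqref{eq:reciprocity} gives $h\nu(w)=\eps_\alpha$, as claimed.

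Fix $c_\alpha$. Let $\#'(d)$ be the number of local solutions with $d_\alpha=d$ whose roots all have $\nu(w)>2\lambda$. By the claim and (N1), it is the same for all generic $(c_\beta)$ with $\eps_\beta>1$.

Now choose $\eps_\beta>2$ so that all the $\eps$'s are linearly independent over $\QQ$. Consider the configurations in which $A_\alpha$ has a factor $A'$ of degree $l$ with roots in $0<\nu<2\lambda$, and all other roots have $\nu>2\lambda$. By the claim, Lemma~\ref{lem:compact} and (N2), we may replace $\chi^{u_\alpha}(\phi)$ by $z^h$ at the roots of $A'$, and $A'(z)$ by $A'(0)$ at the other roots.

In the new system, $A'$ is one of the $\binom hl$ monic divisors of $z^h-c_\alpha$ of degree $l$. The other roots solve a local system with parameters $c_\alpha$ and $c_\beta A'(0)^{-u_\beta(v_\alpha)}$, and the latter are generic of valuation greater than $1$. Hence $\#(e,\bd)=\sum_l\binom hl\#'(d_\alpha-l)$.
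\end{proof}

\section{The toric degeneration}\label{sec:degeneration}

For $e\in\{p_i,p_i'\}$ put
\[
\vartheta_e=\sum_{\bd}\#(e,\bd)\,\xi^{\,e+\sum d_\alpha v_\alpha}.
\]
We shall see that this sum is finite. We say that $q$ \emph{occurs} in $\vartheta_e$ if some term with exponent $q$ is non-zero. From now on $c_\alpha=\gamma_\alpha s^{r_\alpha}$, with generic $\gamma_\alpha\in\CC$.

\begin{lemma}\label{lem:exist}
Each vertex of $P$ occurs in some $\vartheta_{p_i}$, and $b_i$ occurs in $\vartheta_{p_i'}$.
\end{lemma}

\begin{proof}
For a non-zero lattice point $q\in C_j$, we construct a local solution with source of charge $\Psi(q)$ and total charge $q$. Let $q=q_0,q_1,\dots,q_L=\Psi(q)$ be the sequence that computes $\Psi$. Thus $q_l=T_{j-l}q_{l-1}$, and $h_l=u_{j-l}(q_{l-1})=u_{j-l}(q_l)$ is positive.

Draw a path from the origin with velocity $q_0$. When it has velocity $q_{l-1}$ and reaches the line containing $E_{j-l}$, change the velocity to $q_l$. We claim that this happens at times $0<\lambda_1<\dots<\lambda_L$, and at points of $\rho_{j-l}+\RR_{\ge0}v_{j-l}$. For $l=1$ this holds because $q\in S_{j-1}$. At such a point $u_{j-l-1}<r_{j-l-1}$, and if $l<L$ then both $u_{j-l}$ and $u_{j-l-1}$ increase along the next segment. So the next line is reached after a positive time, and beyond $\rho_{j-l-1}$.

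For each $l$ and each type $\alpha$ of the edge $E_{j-l}$, we look for $h_l$ roots of the form $s^{\lambda_l}\omega$ with $\nu(\omega)=0$. The total charge is then $q$. At such a root, the valuation of $\chi^{u_\alpha}(\phi)$ is the value of $u_\alpha$ on the path at time $\lambda_l$, namely $r_\alpha$. After division by $s^{r_\alpha}$, the equation reduces to $\omega^{h_l}\mu_l=\gamma_\alpha$, where $\pm\mu_l$ is a monomial in the unknowns of the levels before $l$. Taking all $h_l$ roots at each stage gives a simple solution of this triangular system. It lifts by Hensel's lemma.
\end{proof}

Let $\cO=\CC[s]_{(s)}$, let $P^\circ=\{m\in M_\RR:\langle m,P\rangle\ge-1\}$, and let $r$ be a common multiple of the $r_j$. The surface $X_c$ is defined over $\CC(s)$. Put
\[
\cH_l=H^0(X_c,lrD)\cap\cO[M],\qquad \mathfrak X=\operatorname{Proj}\bigoplus_{l\ge0}\cH_l .
\]

\begin{proposition}\label{prop:degeneration}
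The family $\mathfrak X$ is a $\QQ$-Gorenstein degeneration of $X_c$ to $X_P$, in which $D$ specialises to the toric boundary. The exponents occurring in $\vartheta_{p_i}$ lie in $P$, and those occurring in $\vartheta_{p_i'}$ lie in $\frac23P$.
\end{proposition}

\begin{proof}
Let $g\in\cH_l$ have reduction $\bar g\in\CC[M]$, and let $\chi^m$ be a monomial of $\bar g$. We claim that
\begin{equation}\label{eq:bound}
\langle m,q\rangle\ge
\begin{cases}
-lr&\text{if $q$ occurs in $\vartheta_{p_i}$,}\\
-\frac23lr&\text{if $q$ occurs in $\vartheta_{p_i'}$.}
\end{cases}
\end{equation}
For $\tau\in\TT(\QQ)$, take a corresponding local solution $\phi$ for the generic parameters $c_\alpha/\chi^{u_\alpha}(\tau)$. Then $\tau\phi$ maps $\AA^1\smallsetminus0$ to $U_c$, and at $0$ it meets $D_i$ or $F_i$ transversally. So $g(\tau\phi(z))$ is a Laurent polynomial whose exponents satisfy the lower bound in \eqref{eq:bound}. Its reduction is $\bar g(\tau z^q)$, which contains $z^{\langle m,q\rangle}$ for suitable $\tau$. This proves the claim.

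By \eqref{eq:bound} and Lemma~\ref{lem:exist}, the space $\cH_l/s\cH_l\subset\CC[M]$ lies in the span of the $\chi^m$ with $m\in lrP^\circ$. This span is $H^0(X_P,-lrK_{X_P})$. The two spaces have the same dimension, by Proposition~\ref{prop:model}, Riemann--Roch and Kawamata--Viehweg vanishing. So they are equal. We may therefore take for $m$ any vertex of $rP^\circ$ in \eqref{eq:bound}, which gives the statement on exponents.

By Nakayama's lemma $\bigoplus\cH_l$ is generated in degree one, and $\mathfrak X$ is flat with special fibre $X_P$. The section $1\in\cH_1$ cuts out $r\mathfrak D$, where $\mathfrak D$ is the closure of $D$, and on $X_P$ it cuts out $r$ times the toric boundary. The class $K_{\mathfrak X}+\mathfrak D$ is trivial on the generic fibre, and the special fibre is a principal prime divisor. So this class is trivial, and $K_{\mathfrak X}$ is $\QQ$-Cartier.
\end{proof}

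Call $f\in\QQ[N]$ \emph{divisible} if, for all $j$ and all $h>0$, its part supported on $u_j=h$ is a multiple of $(1+\xi^{v_j})^{n_jh}$.

\begin{proposition}\label{prop:theta}
\begin{enumerate}
\item[(i)] The $\vartheta_{p_i}$ and $\vartheta_{p_i'}$ are divisible Laurent polynomials with no constant term.
\item[(ii)] Each vertex of $P$ has coefficient $1$ in $\sum_i\vartheta_{p_i}$.
\item[(iii)] The point $b_i$ occurs in $\vartheta_{p'_{i'}}$ if and only if $i=i'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Only finitely many $q$ occur, and $0$ does not, by Lemma~\ref{lem:gather}(iv). To bound $\bd$, choose generators $g$ of the ideal of $U_c\smallsetminus\TT$ in the affine surface $U_c$. For a local solution $\phi$, one of the Laurent polynomials $g(\phi(z))$ is non-zero. It is divisible by $\prod A_\alpha$, and its exponents are bounded in terms of $e$ and $q$. So the sum is finite.

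Multiply the term of degree $\bd$ by $\prod t_\alpha^{d_\alpha}$, for new variables $t_\alpha$. By Proposition~\ref{prop:binomial}, the part on $u_j=h$ becomes a multiple of $(1+t_\alpha\xi^{v_j})^h$ for each of the $n_j$ types $\alpha$ of $E_j$. These factors are coprime, so their product divides it. Now set $t_\alpha=1$.

(ii) Choose vertices $q_1,\dots,q_\delta$ with sum zero, in which each vertex of $P$ appears. By Proposition~\ref{prop:product}, the product of their coefficients is the number of maps \eqref{eq:maps} with $y=1$ that avoid the $F_i$ and reduce, as rational maps to $\TT$, to $\bar\phi=\prod(z-z_a)^{q_a}$.

For $m\in rP^\circ\cap M$, let $g_m\in\cH_1$ lift $\chi^m$. Such a map has homogeneous coordinates $g_m(\phi)\prod(z-z_a)^r$. They are polynomials of degree at most $r\delta$, and their reductions $\prod(z-z_a)^{r+\langle m,q_a\rangle}$ have no common zero on $\PP^1$. So we are counting the lifts of the morphism $\bar\phi\colon\PP^1\to X_P$ to $\mathfrak X$, over the valuation ring of $K$, with $\phi(\infty)=1$ and $\phi^*\mathfrak D=\sum z_a$.

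The map $\bar\phi$ lies in the smooth locus and is transverse to the boundary. The tangent and obstruction spaces of this problem are the cohomology groups of
\[
\bar\phi^*T_{X_P}(-\log\partial X_P)(-\infty)=\cO_{\PP^1}(-1)^{\oplus2},
\]
which vanish. So there is exactly one lift. The coefficients are non-negative integers with product $1$, so each is $1$.

(iii) One direction is Lemma~\ref{lem:exist}. Let $\phi$ be a local solution with source of charge $p'_{i'}$ and total charge $b_i$. Then $\phi(0)$ is the singular point $\pi(F_{i'})$. The homogeneous coordinates $z^{2r/3}g_m(\phi)$ are polynomials with reductions $z^{2r/3+\langle m,b_i\rangle}$. Setting $z=0$, we see that $\pi(F_{i'})$ specialises to the fixed point of $X_P$ whose cone contains $b_i$. By Lemma~\ref{lem:exist}, it also specialises to the one whose cone contains $b_{i'}$. Hence $i=i'$.
\end{proof}

\section{Results}\label{sec:results}

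\subsection{Maximally mutable Laurent polynomials}

\begin{lemma}\label{lem:mutable}
A Laurent polynomial with Newton polygon $P$ and no constant term is maximally mutable if and only if it is divisible.
\end{lemma}

\begin{proof}
Mutating $n_j$ times at $E_j$ shows that divisibility is necessary. Conversely, let $f$ be divisible. Its mutation at $E_j$ is Laurent, and it suffices to show that it is divisible with respect to the mutated polygon. For the normals $u_j$ and $-u_j$ this is clear, since the corresponding numbers $n$ go down and up by one.

Consider another edge, with data $u,v,n$, and suppose first that $u(v_j)<0$. The mutation leaves this edge unchanged. Let $\eta=1+\xi^v$, and let $\zeta=\xi^q$ with $u(q)=-1$. Divisibility along this edge means that $f\in\QQ[\![\zeta,\eta]\!][\eta^n/\zeta]$. Since $1+\xi^{v_j}\equiv1$ modulo $\zeta$, the mutation multiplies $\zeta$ by a unit and fixes $\eta$ modulo $\zeta$. So it preserves this ring.

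If $u(v_j)>0$, write $1+\xi^{v_j}=\xi^{v_j}(1+\xi^{-v_j})$. The mutation is then a substitution of the same kind, followed by the linear map that carries the edge to its new position.
\end{proof}

\begin{lemma}\label{lem:unique}
An element of $\LT(P)$ is determined by its coefficients at $b_1,\dots,b_k$.
\end{lemma}

\begin{proof}
Let $g\ne0$ be the difference of two elements. It is divisible, and it has no terms on $\partial P$ or at $0$. Let $\lambda\in(0,1)$ be minimal such that $\lambda P$ contains its support, and choose $j$ such that $g$ has a term on $\lambda E_j$. The terms on $\lambda E_j$ span a segment of length at least $\lambda n_jr_j$. So the first of their exponents lies in $\lambda[\rho_{j-1},T_j\rho_j]\subset R_j$. It is therefore one of the $b_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $x\in\QQ^k$ put
\[
f_x=\sum_{i=1}^k\vartheta_{p_i}+\sum_{i=1}^kx_i\vartheta_{p_i'} .
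\]
By Propositions~\ref{prop:degeneration} and~\ref{prop:theta}, $f_x$ is divisible, has Newton polygon $P$, has coefficient $1$ at the vertices and has no constant term. Its restriction to $E_j$ is a multiple of $(1+\xi^{v_j})^{n_jr_j}$, and $E_j$ has length $n_jr_j$ or $n_jr_j+1$. So this restriction is the one prescribed in \S\ref{sec:polygons}, and $f_x\in\LT(P)$ by Lemma~\ref{lem:mutable}. By Proposition~\ref{prop:theta}(iii) and Lemma~\ref{lem:unique}, the map $x\mapsto f_x$ is an affine-linear isomorphism $\junior(\cX)\to\LT(P)$. Let $\Phi$ be its inverse.

By Proposition~\ref{prop:degeneration}, the surface $X_c$ is a generic deformation of $X_P$ when $s$ is a small generic complex number. So we may compute the quantum period on $X_c$. By Proposition~\ref{prop:count}, its coefficient of $t^\delta$ counts global solutions with $\delta$ sources of charges $p_i$ or $p_i'$, where each source of charge $p_i'$ has weight $x_i$. By Lemma~\ref{lem:gather}(i) and Proposition~\ref{prop:product}, this count is
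\[
\sum_{q_1+\dots+q_\delta=0}\ \prod_{a=1}^\delta\bigl(\text{coefficient of $\xi^{q_a}$ in $f_x$}\bigr),
\]
which is the constant term of $f_x^\delta$. Hence $\widehat G_X(x;t)=\pi_{f_x}(t)$. \qed

\end{document}
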